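\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{remark}[teo]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\dive{\operatorname{div}}
\def\io{\int_{\Omega}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\title[The thermistor problem]{The thermistor problem with degenerate or unbounded conductivities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Joule heating, thermal runaway, degenerate coefficients, Osgood condition}

\begin{document}

\begin{abstract}
We study the Joule heating system whose model is
\[
\partial_tu-\dive(\kappa(u)\nabla u)=\sigma(u)|\nabla\psi|^2,\qquad \dive(\sigma(u)\nabla\psi)=0 .
\]
In every dimension and for every applied voltage, we prove that the temperature $u$ is bounded uniformly in time in three cases: $\kappa$ is constant and $\sigma$ is monotone and sublinear, with any rate of decay; $\kappa$ is constant and $\sigma$ is bounded with H\"older continuous derivative; $\kappa=(1+u)^a$ and $\sigma=(1+u)^b$ with $a>-1$ and $b<a+1$. An example shows that the Osgood condition which governs the stationary problem does not by itself give an a priori bound.
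\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

This paper concerns the boundedness of solutions to the thermistor problem
\be\label{problem}
\begin{cases}
\partial_tu-\dive(M(x,t,u)\nabla u)=S(x,t,u)\nabla\psi\cdot\nabla\psi&\text{in }\Omega_T,\\
\dive(S(x,t,u)\nabla\psi)=0&\text{in }\Omega_T,\\
u=u_0&\text{on }\partial_p\Omega_T,\\
\psi=\psi_0&\text{on }\partial\Omega\times(0,T),
\end{cases}
\ee
where $u$ is the temperature of a conductor and $\psi$ is the electric potential. Here $\Omega\subset\R^N$, $N\ge1$, is a bounded Lipschitz domain of diameter $D$, and $\partial_p\Omega_T$ is the parabolic boundary of $\Omega_T=\Omega\times(0,T)$. The matrices $M$ and $S$ are symmetric, measurable in $(x,t)$ and continuous in $s\ge0$. They satisfy
\be\label{structure}
\kappa(s)I\le M(x,t,s)\le\beta\kappa(s)I,\qquad \sigma(s)I\le S(x,t,s)\le\beta\sigma(s)I,
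\ee
for some $\beta\ge1$ and continuous functions $\kappa>0$ and $\sigma\ge0$. The datum $u_0$ is Lipschitz in $\overline{\Omega_T}$, the datum $\psi_0$ is bounded and measurable, and
\be\label{data}
0\le u_0\le k_0,\qquad |\psi_0(x,t)-\psi_0(y,t)|\le \frac VD\,|x-y|.
\ee
The number $V>0$ is the size of the applied voltage. A weak solution is a pair $(u,\psi)$ with $0\le u\in L^\infty(\Omega_T)$,
\[
u-u_0\in L^2(0,T;H^1_0),\quad \partial_tu\in L^2(0,T;H^{-1}),\quad \psi-\psi_0\in L^\infty(0,T;H^1_0),
\]
which takes the initial value and solves both equations in distributions.

The basic regularity question for \eqref{problem} is whether \emph{thermal runaway} can be excluded when $\kappa$ and $\sigma$ do not lie between positive constants. To see the difficulty, take $M=\kappa I$ and $S=\sigma I$. The Joule term is then a convection term,
\[
\sigma(u)|\nabla\psi|^2=\dive(\sigma(u)E),\qquad E=\psi\nabla\psi .
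\]
The field $E$ comes from an equation whose ellipticity is unknown until $u$ is bounded. Setting
\be\label{defH}
H(s)=\int_0^s\frac{\kappa(\tau)}{\sigma(\tau)}\,d\tau,
\ee
we can also write
\[
\partial_tu=\dive\Big(\sigma(u)\nabla\big(H(u)+\tfrac12\psi^2\big)\Big).
\]
For stationary solutions the maximum principle therefore bounds $H(u)$, and it bounds $u$ for every $V$ under the Osgood condition $H(\infty)=\infty$. For the evolution problem this argument needs a control of $\partial_t\psi$, and none is available.

We say that $K>k_0$ is a \emph{barrier} if $\sigma>0$ on $[0,K]$ and the following holds for every $T$ and all data satisfying \eqref{data}. Problem \eqref{problem} has a weak solution with $\sup u<K$, and every weak solution with $u\in C(\overline{\Omega_T})$ obeys the same bound. Below a barrier the system is nondegenerate for all times. Our first result deals with the degeneracy of the electrical conductivity.

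\begin{teo}\label{degenerate}
Assume \eqref{structure} with $\kappa$ constant, and one of the following:
\begin{enumerate}
\item[(i)] $\sigma$ is positive and nonincreasing;
\item[(ii)] $\sigma$ is positive and nondecreasing, and $\liminf_{s\to\infty}\sigma(s)/s=0$;
\item[(iii)] $\sigma$ is bounded, positive on $[0,k_0]$, and $\sigma'$ is uniformly H\"older continuous on $[0,\infty)$.
\end{enumerate}
Then a barrier exists for every $V$.
\end{teo}

In (i), which describes metals and PTC thermistors, $\sigma$ may vanish at infinity at any rate and need not be differentiable. In (iii) it may oscillate, or vanish at a finite temperature, which is then never reached. By \eqref{structure}, the thermal conductivity $M$ may still depend on $x$, $t$ and $u$. The next result allows $M$ to be unbounded or degenerate as well.

\begin{teo}\label{powers}
Assume \eqref{structure} with $\kappa(s)=(1+s)^a$ and $\sigma(s)=(1+s)^b$, where $a>-1$ and $b<a+1$. Then a barrier exists for every $V$.
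\end{teo}

This covers the Wiedemann--Franz law $a=b+1$ for $b>-2$, in particular metallic conduction ($b=-1$) and Spitzer's law for plasmas ($b=3/2$). The exponent $a+1$ is the natural threshold. For $b>a+1$ we have $H(\infty)<\infty$, and stationary solutions can fail to exist for large $V$ \cite{cimatti89}. If in addition $a=0$ and $N=1$, blow-up occurs \cite{lacey}.

Our strategy has a parallel in the work of Boccardo, Buccheri and Cirmi \cite{bbc} on the equation $-\dive(M\nabla u)=-\dive(h(u)E)+f$, which builds on \cite{boccardo}. They choose a test function adapted to $h$, so that the convection term is absorbed whatever the size of $E$. This gives a decay of the level sets of $u$ governed by an Osgood integral, and a truncation argument turns it into an $L^\infty$ bound.

Here $E$ is not given, and a single global decay estimate is not enough. We test with a function built from $H$, multiplied by a solution of the adjoint heat equation concentrated near a point where $u$ is almost maximal. This shows that the \emph{cold} set is small on many consecutive scales around that point. A truncation argument then removes the cold set altogether. The outcome is the following criterion, which implies both theorems.

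\begin{teo}\label{criterion}
For every $\Lambda\ge1$ there is $C_0=C_0(N,\Omega,\beta,\Lambda)$ with the following property. Let $k_0\le k<K$, let $\sigma>0$ on $[0,K]$, and set
\[
\kappa_0=\min_{[k,K]}\kappa,\qquad\sigma_0=\min_{[k,K]}\sigma,\qquad\sigma^*=\max_{[0,K]}\sigma .
\]
Assume \eqref{structure}, that $\kappa\le\Lambda\kappa_0$ and $\sigma\le\Lambda\sigma_0$ on $[k,K]$, and that
\be\label{band}
H(K)-H(k)\ge C_0V^2\log\Big(\frac{2\sigma^*}{\sigma_0}+\frac{k_0}{K-k}\Big).
\ee
Assume also one of the following:
\begin{enumerate}
\item[(a)] $\kappa$ is constant on $[0,K]$;
\item[(b)] $k\le K/2$ and $\int_0^K\kappa\le\Lambda\kappa_0K$.
\end{enumerate}
Then $K$ is a barrier.
\end{teo}

One good interval of temperatures thus suffices, and below it $\sigma$ enters only through its maximum. In view of the stationary case, one might expect a large increment of $H$ to be enough on its own. This is false.

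\begin{prop}\label{example}
Let $\Omega=(-1,1)$, $M=1$ and $S=\sigma(u)=(1-u)_+$, so that $H(s)\to\infty$ as $s\to1$. There is a smooth solution of the two equations in \eqref{problem} on $[-1,1]\times[0,1)$ such that $\psi$ is bounded, $0\le u<1$, and $u\le k_0<1$ on the parabolic boundary, while $u(0,t)\to1$ as $t\to1$.
\end{prop}

In particular, for $\sigma(s)=(1-s)_+^\gamma$ and $k_0<1$, a barrier always exists if $\gamma>1$, and may fail to exist if $\gamma=1$.

Some cases remain open. We do not reach the borderline growth at large voltage, namely $b=a+1$, or nondecreasing $\sigma$ with $\sigma(s)\ge cs$ and $H(\infty)=\infty$. Nor do we treat every bounded continuous $\sigma$.

\subsection{Bibliographic background}
The use of $H(u)+\psi^2/2$ in the stationary problem is classical; see \cite{cimatti89,hrs}. For the evolution problem with nondegenerate coefficients, weak solutions and their regularity are studied in \cite{ac,cimatti92,yl}. Blow-up when $H(\infty)<\infty$ is treated in \cite{ac,lacey}.

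When $\sigma$ degenerates, a bound on $\nabla\psi$ in $L^2$ is already a problem. Xu \cite{xu93} introduced capacity solutions to avoid it, and they were later used for the Wiedemann--Franz law \cite{gmog}. The results closest to ours are also due to Xu. He proved exponential integrability of the temperature \cite{xu04}, and boundedness under further restrictions on a bounded $\sigma$ \cite{xu00}. A later preprint of his states a bound for $M=I$ when $\sigma$ is $C^1$, $ce^{-\lambda s}\le\sigma\le C$ and $|\sigma'|\le Ce^{\lambda s}$. That class allows faster oscillations than (iii), so it is not contained in ours. We describe these works from memory and do not use them in the proofs. To our knowledge, boundedness was not known for arbitrary rates of decay, for unbounded $\sigma$ with large data in dimension three, or in the range of Theorem \ref{powers}.

Several tools below are borrowed. Exponential test functions are standard for equations with quadratic gradient terms \cite{bmp}, and underlie the integrability results just mentioned. The entropy bound for the adjoint solution is Nash's \cite{nash}. The iteration in case (b) follows the one used for singular equations in \cite{ce}. The profile equation behind Proposition \ref{example} is a perturbation of one that arises in quenching \cite{guo}. Parabolic versions of \cite{bbc} with a \emph{given} field $E$ are studied in \cite{bfz}.

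\section{Proof of the results}

We write $T_n(s)=\max\{-n,\min\{s,n\}\}$. Once a point $(x_0,t_0)$ is fixed, we set $B_\rho=B_\rho(x_0)$ and $Q_\rho=B_\rho\times(t_0-\rho^2,t_0)$. We use three classical facts about a measurable, symmetric, uniformly elliptic matrix $A$. The constants depend only on $N$ and on the ellipticity bounds.

\smallskip
\noindent(A) \cite{aronson} The fundamental solution $\Gamma(x,t;y,t-\tau)$ of $\partial_t-\dive(A\nabla\,\cdot\,)$ has integral one in $x$ and in $y$, and
\[
C^{-1}\tau^{-N/2}e^{-C|x-y|^2/\tau}\le\Gamma\le C\tau^{-N/2}e^{-|x-y|^2/(C\tau)}.
\]

\noindent(M) \cite{moser,lsu} A nonnegative subsolution $v$ in $Q_\rho$ satisfies $\sup_{Q_{\rho/2}}v\le C\fint_{Q_\rho}v$. Solutions with bounded right hand side are continuous in the interior. A nonnegative solution of the homogeneous equation satisfies
\[
\sup_{B_{\rho/2}\times(t_0-\rho^2/2,\,t_0-\rho^2/4)}v\le C\inf_{B_{\rho/2}\times(t_0-\rho^2/8,\,t_0)}v .
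\]

\noindent(DG) If $\dive(A\nabla\psi)=0$ in $B_r$ and $\operatorname{osc}\psi\le V$, then for some $\gamma>0$
\[
\int_{B_s(y)\cap B_{r/2}}|\nabla\psi|^2\le CV^2s^{N-2}(s/r)^\gamma\qquad\text{for all }y\text{ and }0<s\le r .
\]
In a Lipschitz domain with Lipschitz boundary values, $\int_{B_s(y)\cap\Omega}|\nabla\psi|^2\le Cs^{N-2+\gamma}$, where now $C$ and $\gamma$ depend also on $\Omega$ and the data. Both bounds follow from Caccioppoli's inequality and the De Giorgi--Nash theorem \cite[Chapter 8]{gt}.

\begin{lemma}\label{potential}
Let $O$ be a bounded Lipschitz open set and $J$ an interval of length at most $R^2$. Let $0\le f\in L^1(O\times J)\cap L^2(J;H^{-1}(O))$ satisfy
\[
\int_{B_s(y)\cap O}f(x,t)\,dx\le m\,s^{N-2}(s/R)^\gamma\qquad\text{for all }y,\ s\le R\text{ and a.e. }t .
\]
Then the solution of $\partial_tz-\dive(A\nabla z)=f$ with zero initial and boundary data is lower semicontinuous, and $0\le z\le Cm$.
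\end{lemma}

\begin{proof}
The solutions $z_n$ with right hand side $T_n(f)$ are continuous and increase to $z$. Extend $A$ by $I$ and $f$ by zero. By comparison, $z_n\le\iint\Gamma f$. Covering $\R^N$ with balls of radius $\sqrt\tau$ and using (A), we get
\[
z_n\le Cm\int_0^{R^2}\Big(\frac{\sqrt\tau}{R}\Big)^\gamma\frac{d\tau}\tau\le Cm.\qedhere
\]
\end{proof}

From now on $f=S\nabla\psi\cdot\nabla\psi$ is the Joule term. Suppose that $\kappa$ and $\sigma$ lie between positive constants. The maximum principle gives $\operatorname{osc}\psi(t)\le V$ and $|\psi-\psi_0|\le V$. For $\zeta\in H^1(\Omega)\cap L^\infty(\Omega)$, the test function $(\psi-\psi_0)\zeta$ gives
\be\label{joule}
\io f\zeta=\io\zeta\,S\nabla\psi\cdot\nabla\psi_0-\io(\psi-\psi_0)\,S\nabla\psi\cdot\nabla\zeta .
\ee
If $\zeta>0$, Young's inequality then yields
\be\label{cacc}
\io f\zeta\le2\beta V^2\io\sigma(u)\Big(\frac{\zeta}{D^2}+\frac{|\nabla\zeta|^2}{\zeta}\Big).
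\ee

\begin{lemma}\label{nondeg}
If $\kappa$ and $\sigma$ lie between positive constants, then \eqref{problem} has a weak solution. In every weak solution, $u$ is lower semicontinuous in $\Omega_T$.
\end{lemma}

\begin{proof}
Given $v\in L^2(\Omega_T)$, evaluate $M$ and $S$ at $v_+$. Solve the elliptic equation for a.e. $t$, and then the linear parabolic equation. By \eqref{joule}, $f$ is bounded in $L^\infty(0,T;H^{-1})$ independently of $v$. Hence $u$ is bounded in $L^2(0,T;H^1)$ and $\partial_tu$ in $L^2(0,T;H^{-1})$, so the map $v\mapsto u$ has relatively compact range in $L^2(\Omega_T)$.

If $v_n\to v$ in $L^2$, then $\nabla\psi_n\to\nabla\psi$ in $L^2(\Omega_T)$ and $f_n\to f$ in $L^1(\Omega_T)$. So the map is continuous, and Schauder's theorem gives a fixed point.

Finally, split any solution as $u=u_1+z$. Here $u_1$ solves the homogeneous linear equation with datum $u_0$, so it is continuous in $\Omega_T$ and $0\le u_1\le k_0$. By (DG), Lemma \ref{potential} applies to $z$ with $R=D+\sqrt T$. Thus $u$ is nonnegative, bounded and lower semicontinuous.
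\end{proof}

\subsection{Decay of the cold set}
Assume the hypotheses of Theorem \ref{criterion}, and replace $s$ by $T_K(s)$ in $M$, $S$, $\kappa$ and $\sigma$. Lemma \ref{nondeg} applies to this truncated problem. It is enough to prove that
\be\label{claim}
\text{every weak solution of the truncated problem satisfies }\sup u<K .
\ee
Indeed, such a solution solves \eqref{problem}. Moreover, a continuous solution of \eqref{problem} solves the truncated problem up to the first time it reaches $K$, so by \eqref{claim} there is no such time.

Suppose that \eqref{claim} fails. For the truncated coefficients, all the hypotheses remain true when $K$ is increased. We may therefore assume that $K=\sup u$. Rescaling time divides $M$ and $S$ by the same constant and leaves $H$ unchanged, so we may also assume that $\kappa_0=1$. Set
\[
w=K-u\ge0,\qquad\omega=K-k,\qquad\ell=\sigma_0V^2,\qquad L=\omega/\ell .
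\]
Since $H(K)-H(k)\le\Lambda V^2L$, condition \eqref{band} gives
\be\label{large}
L\ge\frac{C_0}\Lambda\log X,\qquad X=\frac{2\sigma^*}{\sigma_0}+\frac{k_0}\omega\ge2 .
\ee
From now on, constants depend only on $N$, $\Omega$, $\beta$, $\Lambda$ and on any subscript shown. We take $C_0$ large, so that $L$ is large.

Choose $(x_0,t_0)\in\Omega_T$ with $w(x_0,t_0)<\ell$. By Lemma \ref{nondeg}, $w<\ell$ near this point. Define
\be\label{defr}
\begin{gathered}
d=\min\{\operatorname{dist}(x_0,\partial\Omega),\sqrt{t_0}\},\\
r=\sup\{\rho\le d:\ w\le\omega\text{ a.e. in }Q_\rho\}>0 .
\end{gathered}
\ee
We shall contradict the maximality of $r$.

\begin{lemma}\label{start}
At time $t_1=t_0-r^2/16$ we have $w\le C\ell$ a.e. in $B_{r/4}$.
\end{lemma}

\begin{proof}
In $Q_r$ we have $k\le u\le K$, so both $M$ and $S/\sigma_0$ lie between $I$ and $\beta\Lambda I$ there. By (DG), Lemma \ref{potential} applies in $Q_{r/2}$ with $m=C\ell$, and gives $0\le z\le C\ell$. The function $w+z$ is a nonnegative solution of the homogeneous equation in $Q_{r/2}$. It is at most $C\ell$ near $(x_0,t_0)$. The claim follows from Harnack's inequality, since $u\in C([0,T];L^2(\Omega))$.
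\end{proof}

The next lemma carries this information to larger scales, with only a logarithmic loss. Condition \eqref{test} is the choice of test function that absorbs the Joule term.

\begin{lemma}\label{main}
Let $\lambda=k$; in case \textup{(a)} we also allow $\lambda=k_0$. Let $\varphi:[0,K]\to(0,1]$ be continuous, piecewise $C^1$ and constant on $[0,\lambda]$, with
\be\label{test}
0\le4\beta V^2\varphi'\le H'\varphi .
\ee
Set
\[
W=\int_{\max\{u,\lambda\}}^K\varphi(s)\,ds,\qquad m_\varphi=\ell+V^2\max_{[0,K]}(\sigma\varphi).
\]
Then
\be\label{far}
\int_\lambda^K\varphi(s)\,ds\le Cm_\varphi\log\frac{2d}r .
\ee
Moreover, if $0<\delta\le\frac1{16}$, $r/\sqrt\delta\le\rho\le d$ and $t_0-\rho^2\le t\le t_0-\delta\rho^2$, then
\be\label{average}
\fint_{B_\rho}W(x,t)\,dx\le C_\delta m_\varphi\log\frac{2\rho}r .
\ee
\end{lemma}

\begin{proof}
\textbf{Step 1: the adjoint solution.} Let $A=M(x,t,u)$ on $\{u>\lambda\}$ and $A=I$ in the rest of $\R^{N+1}$. Then $I\le A\le\beta\Lambda I$. Let $p$ solve
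\[
-\partial_tp=\dive(A\nabla p)\quad\text{for }t<t_1,\qquad p(t_1)=|B_{r/4}|^{-1}\chi_{B_{r/4}} .
\]
For $t<t_1$, the function $p(t)$ is a bounded positive probability density.

Fix $r\le\rho\le d$ and $t_0-\rho^2\le t<t_1$. Test with $\log(1+p/\epsilon)$, use conservation of mass, and let $\epsilon\to0$. We obtain
\[
\int_t^{t_1}\!\!\int_{\R^N}\frac{|\nabla p|^2}p\le-\log|B_{r/4}|-\int_{\R^N}p(t)\log p(t).
\]
By (A), $\int|x-x_0|^2p(t)\le C\rho^2$. Hence Jensen's inequality gives
\[
-\int p\log p\le\log\int e^{-|x-x_0|^2/\rho^2}+\int\frac{|x-x_0|^2}{\rho^2}\,p\le N\log\rho+C .
\]
Therefore
\be\label{entropy}
\int_t^{t_1}\!\!\int_{\R^N}\frac{|\nabla p|^2}p\le C\log\frac{2\rho}r .
\ee

\textbf{Step 2: the test function.} Let
\[
\varphi_\epsilon(s)=\varphi(s)\,\frac{T_\epsilon((s-\lambda)_+)}{\epsilon},\qquad G_\epsilon(s)=\int_0^s\varphi_\epsilon .
\]
Since $\lambda\ge k_0$, both $\varphi_\epsilon(u)$ and $G_\epsilon(u)$ vanish on $\partial\Omega$. We extend them by zero. Test the equation of $u$ with $p\,\varphi_\epsilon(u)$ and the equation of $p$ with $G_\epsilon(u)$; Steklov averages justify the product rule in time. The terms containing $\nabla u\cdot\nabla p$ cancel, because $A=M$ on $\{u>\lambda\}$. We are left with
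\[
\frac d{dt}\io p\,G_\epsilon(u)+\io p\,\varphi_\epsilon'(u)\,M\nabla u\cdot\nabla u=\io p\,\varphi_\epsilon(u)f .
\]
Note that $\varphi_\epsilon\le\varphi$ and $\varphi'_\epsilon\ge\varphi'\,T_\epsilon((s-\lambda)_+)/\epsilon$. Also, $G_\epsilon(u)\to\int_\lambda^K\varphi-W$, provided we set $W=\int_\lambda^K\varphi$ outside $\Omega$. Integrating in time, letting $\epsilon\to0$ and using $\int p=1$, we get
\be\label{energy}
\int_{\R^N}pW(t)+\int_t^{t_1}\!\!\io p\,\varphi'(u)\kappa(u)|\nabla u|^2\le\int_{\R^N}pW(t_1)+\int_t^{t_1}\!\!\io p\,\varphi(u)f .
\ee
Now apply \eqref{cacc} with $\zeta=p\,\varphi(u)$:
\[
\io p\,\varphi(u)f\le4\beta V^2\io p\,\sigma(u)\frac{\varphi'(u)^2}{\varphi(u)}|\nabla u|^2+4\beta\, m_\varphi\io\Big(\frac p{D^2}+\frac{|\nabla p|^2}p\Big).
\]
By \eqref{test}, the first term on the right is absorbed by the left hand side of \eqref{energy}. Since $W\le w$, Lemma \ref{start} gives $\int pW(t_1)\le C\ell$. Using \eqref{entropy} and $t_1-t\le D^2$, we conclude that
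\be\label{weighted}
\int_{\R^N}pW(t)\le Cm_\varphi\log\frac{2\rho}r .
\ee

\textbf{Step 3: conclusion.} In the range of \eqref{average} we have $\delta\rho^2/2\le t_1-t\le\rho^2$. So (A) gives $p(t)\ge c_\delta\rho^{-N}$ in $B_\rho$, and \eqref{average} follows from \eqref{weighted}.

To prove \eqref{far}, take $\rho=d$ and $t=t_0-d^2$. Then $p(t)\ge cd^{-N}$ in $B_{2d}$. If $d=\sqrt{t_0}$, then $t=0$ and $W(t)=\int_\lambda^K\varphi$ everywhere. Otherwise the same equality holds in $B_{2d}\setminus\Omega$, whose measure is at least $cd^N$ because $\Omega$ is Lipschitz. In both cases \eqref{weighted} gives \eqref{far}.
\end{proof}

\begin{lemma}\label{decay}
If $C_0$ is large enough, then
\be\label{room}
L\le C\log\frac{2d}r ,
\ee
and, for $0<\delta\le\frac1{16}$ and $r/\sqrt\delta\le\rho\le d$,
\be\label{cold}
\frac{|Q_\rho\cap\{w>\omega/2\}|}{|Q_\rho|}\le\delta+\frac{C_\delta}L\log\frac{2\rho}r .
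\ee
\end{lemma}

\begin{proof}
Take $\lambda=k$ and
\[
\varphi(s)=\exp\Big(\frac{H(s)-H(K-\omega/2)}{4\beta V^2}\Big)\qquad\text{for }k\le s\le K-\frac\omega2 ,
\]
extended by constants on both sides. Then \eqref{test} holds. On $[k,K]$ we have $\sigma\varphi\le\Lambda\sigma_0$ and $H'\ge1/(\Lambda\sigma_0)$. Hence on $[0,k]$, by \eqref{large},
\[
\sigma\varphi\le\sigma^*e^{-L/(8\beta\Lambda)}\le\sigma_0 .
\]
Thus $m_\varphi\le C\ell$. Since $\varphi=1$ on $[K-\omega/2,K]$, estimate \eqref{far} gives \eqref{room}. For the same reason, $W\ge\omega/2$ on $\{w>\omega/2\}$. Chebyshev's inequality and \eqref{average} then give \eqref{cold}, where the term $\delta$ accounts for the times $t>t_0-\delta\rho^2$.
\end{proof}

\subsection{Removal of the cold set}
We now complete the proof of \eqref{claim}. Both cases use the sign condition $f\ge0$.

\begin{proof}[Proof of Theorem \ref{criterion} in case \textup{(a)}]
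Here $I\le M\le\beta I$ in all of $\Omega_T$, and $v=(w-\omega/2)_+$ is a subsolution. Set $m(\rho)=\sup_{Q_\rho}v$. By (M),
\be\label{submean}
m(\rho/2)\le C_1\fint_{Q_\rho}v\qquad\text{for }\rho\le d .
\ee
Fix $\delta=\min\{1/16,1/(8C_1)\}$ and let $\rho_j=2^{-j}d$.

\textbf{Step 1: a rough bound.} Apply Lemma \ref{main} with $\lambda=k_0$ and $\varphi\equiv1$. Then $v\le W+k_0$ and $m_\varphi\le2\sigma^*V^2$. Put $\Theta=k_0+\sigma^*V^2$. By \eqref{far},
\[
m(d)\le K\le C\Theta\log\frac{2d}r .
\]
By \eqref{average} and \eqref{submean}, for $r/\sqrt\delta\le\rho\le d$,
\[
m(\rho/2)\le\frac18m(\rho)+C\Theta\log\frac{2\rho}r .
\]
In this range $\log(2\rho/r)\le2\log(\rho/r)$. Induction on $j$ therefore gives
\be\label{rough}
m(\rho_j)\le C\Theta\log\frac{2\rho_j}r\qquad\text{whenever }\rho_j\ge r/\sqrt\delta .
\ee

\textbf{Step 2: geometric decay.} By \eqref{room}, we can fix a constant $c_1>0$ such that $c_1L\le\log(2d/r)$ and $C_\delta c_1\le\delta$, with $C_\delta$ as in \eqref{cold}. Let $R$ be the largest $\rho_j$ with $\log(2\rho_j/r)\le c_1L$, and let $\rho_*$ be the smallest $\rho_j\ge r/\sqrt\delta$. Then $R\ge re^{c_1L}/4$, which exceeds $\rho_*$ for $L$ large.

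For $\rho_*\le\rho\le R$, estimate \eqref{cold} shows that $v$ vanishes outside a fraction $2\delta$ of $Q_\rho$. So \eqref{submean} gives $m(\rho/2)\le m(\rho)/4$. Iterating this and using \eqref{rough}, we find
\[
m(\rho_*)\le\Big(\frac{\rho_*}R\Big)^2m(R)\le C\Theta Le^{-2c_1L}\le C\Theta e^{-c_1L}.
\]
Since $\Theta\le X\omega$, estimate \eqref{large} gives
\[
m(\rho_*)\le C\omega X^{1-c_1C_0/\Lambda}\le\frac\omega2
\]
for $C_0$ large. Hence $w\le\omega$ in $Q_{\rho_*}$. As $r<\rho_*\le d$, this contradicts \eqref{defr}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion} in case \textup{(b)}]
Let $\Phi(s)=\int_0^s\kappa$. We have $K\le2\omega$ and $\Phi(K)\le2\Lambda\omega$. For $\rho\le d$, set
\[
k_n=k+\frac\omega4(1+2^{-n}),\qquad r_n=\frac\rho2(1+2^{-n}),\qquad A_n=Q_{r_n}\cap\{u<k_n\}.
\]
Let $v_n=(\Phi(k_n)-\Phi(u))_+$. Let $\eta$ be a standard cutoff, equal to one in $Q_{r_{n+1}}$ and vanishing on $\partial_pQ_{r_n}$. We test the equation of $u$ with $-v_n\eta^2$. The Joule term has the good sign. The time derivative produces the function
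\[
F_n=\int_{\min\{u,k_n\}}^{k_n}\big(\Phi(k_n)-\Phi(s)\big)\,ds\le C\omega^2\chi_{\{u<k_n\}} .
\]
Since $I\le M/\kappa\le\beta I$ and $v_n\le2\Lambda\omega$, Young's inequality gives
\[
\sup_t\int F_n\eta^2+\iint|\nabla v_n|^2\eta^2\le C4^n\omega^2\rho^{-2}|A_n| .
\]

Let $y_n=(k_n-\max\{u,k\})_+\le\omega$. As $\kappa\ge1$ on $[k,K]$, we have $y_n^2\le2F_n$ and $|\nabla y_n|\le|\nabla v_n|$. The parabolic Sobolev inequality then yields
\[
\iint(y_n\eta)^{2+4/N}\le C\big(4^n\omega^2\rho^{-2}|A_n|\big)^{1+2/N}.
\]
On $A_{n+1}$ we have $y_n\eta\ge2^{-n-3}\omega$. So $Y_n=|A_n|/|Q_\rho|$ satisfies
\[
Y_{n+1}\le C\,16^{\,n(1+2/N)}\,Y_n^{1+2/N}.
\]
Consequently there is a constant $\nu>0$ such that $Y_0\le\nu$ implies $Y_n\to0$, and hence $u\ge k$ a.e. in $Q_{\rho/2}$.

Choose $\delta=\min\{1/16,\nu/2\}$ and $\rho=r/\sqrt\delta$. For $L$ large, \eqref{room} gives $\rho\le d$, and \eqref{cold} gives $Y_0\le\nu$. Thus $w\le\omega$ in $Q_{\rho/2}$. As $r<\rho/2\le d$, this contradicts \eqref{defr}.
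\end{proof}

\subsection{Monotone, smooth and power-like conductivities}
It remains to find an interval on which the criterion applies.

\begin{proof}[Proof of Theorem \ref{degenerate}]
We use case (a), and note that $H(K)-H(k)\ge\kappa_0\omega/(\Lambda\sigma_0)$, where $\omega=K-k$. It suffices to find $\Lambda$ and a sequence of intervals $[k,K]$, with $k\ge k_0$, such that $\sigma>0$ on $[0,K]$, $\sigma\le\Lambda\sigma_0$ on $[k,K]$, and
\be\label{goal}
\frac{\sigma_0}{\omega}\log\Big(\frac{2\sigma^*}{\sigma_0}+\frac{k_0}\omega\Big)\to0 .
\ee
If $\sigma$ lies between positive constants, take $k=k_0$ and let $K\to\infty$. So in (i) and (iii) we may assume that $\inf\sigma=0$.

(i) For large $j$, choose $s_j$ with $\sigma(s_j)=2^{-j}$. Since $s_j\to\infty$, we have $s_{j+1}-s_j\ge j^{-2}$ for infinitely many $j$. On the corresponding intervals $[s_j,s_{j+1}]$ we can take $\Lambda=2$, and the quantity in \eqref{goal} is $O(j^32^{-j})$.

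(ii) By monotonicity, the numbers $a_j=2^{-j}\sigma(2^j)$ have lower limit zero. Along the indices at which $a_{j+1}$ is a new minimum, we have $a_{j+1}\to0$ and $\sigma(2^{j+1})\le2\sigma(2^j)$. On $[2^j,2^{j+1}]$ we can therefore take $\Lambda=2$. There $\sigma^*\le2\sigma_0$ and $\sigma_0/\omega\le2a_{j+1}$, so \eqref{goal} holds.

(iii) Let $\theta$ and $c_\sigma$ be the H\"older exponent and constant of $\sigma'$. For small $\epsilon>0$, let $K$ be the first point at which $\sigma=\epsilon$, and let $\omega=\epsilon^{1/(1+\theta)}$. The point $K$ exceeds $k_0$ and increases as $\epsilon$ decreases, so $k=K-\omega\ge k_0$ for $\epsilon$ small. From
\[
0\le\sigma(K+\omega)\le\epsilon+\sigma'(K)\omega+c_\sigma\epsilon
\]
we get $-\sigma'(K)\omega\le(1+c_\sigma)\epsilon$. Taylor's formula then gives $\epsilon\le\sigma\le2(1+c_\sigma)\epsilon$ on $[k,K]$. The quantity in \eqref{goal} is $O(\epsilon^{\theta/(1+\theta)}|\log\epsilon|)$.
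\end{proof}

\begin{proof}[Proof of Theorem \ref{powers}]
Take $k=K/2$ with $K$ large. Since $a>-1$, the comparability assumptions and condition (b) hold with $\Lambda=\Lambda(a,b)$. The left hand side of \eqref{band} is at least $cK^{a+1-b}$, while the right hand side is $O(\log K)$.
\end{proof}

\begin{remark}
If $a>-1$ and $b=a+1$, the same intervals satisfy \eqref{band} when $V$ is below a constant that does not depend on $k_0$. In the borderline case, a small voltage therefore gives a barrier for initial temperatures of any size.
\end{remark}

\subsection{The Osgood condition alone is not enough}
The solution in Proposition \ref{example} is self-similar. We first construct its profile.

\begin{lemma}\label{profile}
For some $q>1/2$ there is a smooth even solution of
\be\label{ode}
U''-\frac y2U'+qU=\frac1U\qquad\text{in }\R
\ee
such that $c(1+|y|)^{2q}\le U(y)\le C(1+|y|)^{2q}$, with $c,C>0$.
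\end{lemma}

\begin{proof}
Write $q=\frac12+\eta$ with $0\le\eta<\frac12$. Solve \eqref{ode} with $U(0)=a\in(0,q^{-1/2})$ and $U'(0)=0$. The function $P=U'/y$ satisfies $P(0)>0$ and
\be\label{eqP}
(\mu P')'=\mu\Big(\frac12-\eta-U^{-2}\Big)P,\qquad\mu(y)=y^2e^{-y^2/4}.
\ee
The solution exists at least as long as $P>0$.

Let $\mathcal D$ be the set of those $a$ for which $P$ has a positive zero. Let $\mathcal U$ be the set of those $a$ for which, at some $y_0>0$,
\[
P>0\text{ on }[0,y_0],\qquad P'(y_0)>0,\qquad U(y_0)^{-2}<\tfrac12-\eta .
\]
Since the zeros of $P$ are simple, both conditions are open in $(a,\eta)$. The two sets are disjoint: if $a\in\mathcal U$, then \eqref{eqP} shows that $P$ keeps increasing after $y_0$.

\textbf{Step 1: $\mathcal D\neq\emptyset$ if $\eta>0$.} As $a\to q^{-1/2}$, the quotient $P/P(0)$ converges locally uniformly to the regular solution of $(\mu\bar P')'=-2\eta\mu\bar P$ with $\bar P(0)=1$. If $\bar P$ stayed positive, we would have $\mu\bar P'\le-c<0$ for $y\ge1$, and then $\bar P\to-\infty$. So $\bar P$ changes sign, and so does $P$ for $a$ near $q^{-1/2}$.

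\textbf{Step 2: $\mathcal U\neq\emptyset$ if $\eta$ is small.} By openness, it is enough to consider $\eta=0$. The function $Z=\frac12(yU'-U)$ satisfies $U''=Z+1/U$ and
\be\label{eqZ}
Z(y)e^{-y^2/4}=-\frac a2+\int_0^y\frac{s\,e^{-s^2/4}}{2U(s)}\,ds .
\ee
Let $a<1/2$. As long as $y\le1$ and $Z\le0$, we have $Z\ge-a$. A continuity argument then gives $0<U''\le1/a$ and $a\le U\le a+y^2/(2a)<1/a$. If this lasted up to $y=1$, the integral in \eqref{eqZ} would be at least
\[
e^{-1/4}\,\frac a2\log\Big(1+\frac1{2a^2}\Big),
\]
which exceeds $a/2$ for small $a$. So for small $a$ the function $Z$ becomes positive, and $U''>0$ throughout. By \eqref{eqZ}, $U''\ge ce^{y^2/4}$ for large $y$. Hence $U$ and $P$ tend to infinity, and $a\in\mathcal U$.

\textbf{Step 3: the profile.} Fix a small $\eta>0$. By connectedness, there is $a\notin\mathcal D\cup\mathcal U$. Then $U'>0$ on $(0,\infty)$. Either $U$ is bounded, or $P'\le0$ for large $y$ and so $U'\le Cy$. In both cases, integrating \eqref{ode} from infinity gives
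\be\label{intU}
U'(y)=e^{y^2/4}\int_y^\infty e^{-s^2/4}\Big(qU(s)-\frac1{U(s)}\Big)ds .
\ee
The function $qU-1/U$ is strictly increasing and $U'(0)=0$. So this function is larger than a positive constant for large $s$. Since
\[
e^{y^2/4}\int_y^\infty e^{-s^2/4}\,ds=\frac2y+O(y^{-3}),
\]
we get $U'\ge c/y$ for large $y$. Thus $U$ is unbounded and $U'\le Cy$.

It follows that $0\le U(s)-U(y)\le Cs(s-y)$ for $s\ge y$. Inserting this in \eqref{intU}, we obtain
\[
U'=\frac{2q}yU\big(1+O(y^{-2})\big)+O(y^{-1}).
\]
Therefore $g=y^{-2q}U$ satisfies $g'=O(y^{-3})g+O(y^{-1-2q})$, and it has a finite limit. If the limit were zero, then $g=O(y^{-2q})$ and $U$ would be bounded. So the limit is positive.
\end{proof}

\begin{proof}[Proof of Proposition \ref{example}]
With $\tau=1-t$ and $\epsilon>0$, set
\[
u=1-\epsilon\,\tau^qU\Big(\frac x{\sqrt\tau}\Big),\qquad\psi=\int_0^{x/\sqrt\tau}\frac{dy}{U(y)} .
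\]
The current $\sigma(u)\psi_x=\epsilon\tau^{q-1/2}$ does not depend on $x$, and the equation for $u$ reduces to \eqref{ode}. Since $2q>1$, the potential $\psi$ is bounded. Finally, $1-u$ is comparable to $\epsilon(\sqrt\tau+|x|)^{2q}$. For $\epsilon$ small, this gives $u\ge0$, the bound on the parabolic boundary, and $u(0,t)\to1$.
\end{proof}

\begin{remark}
The function $\vartheta=-\log(1-u)$ solves
\[
e^{-\vartheta}\vartheta_t-(e^{-\vartheta}\vartheta_x)_x=e^{-\vartheta}\psi_x^2,\qquad(e^{-\vartheta}\psi_x)_x=0,
\]
and blows up at $t=1$, although $H(s)=s$ for these conductivities. So when the heat capacity also depends on the temperature, the Osgood condition does not prevent thermal runaway.
\end{remark}

\end{document}
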